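\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\baselineskip14pt

\centerline{\Large A Short Proof of the Mapping Class Group Action}
\smallskip
\centerline{\Large on Genus Two Spherical DAHA}

\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

{\footnotesize
Arthamonov and Shakirov showed that the mapping class group of the closed genus two surface acts by outer automorphisms on an algebra of $q$-difference operators in three variables, with two parameters $q,t$. We give a short proof of their theorem in which every computation is done by hand and written out. It requires neither the genus two Macdonald polynomials nor a presentation of the algebra. The relations we need reduce to identities in one variable, and a single cubic relation is enough to construct the Dehn twists along the $A$-cycles.
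}

\section{Introduction}

Cherednik's double affine Hecke algebra \cite{Che} carries an action of $SL(2,\mathbb Z)$, the mapping class group of the torus. In type $A_1$ its spherical subalgebra has one generator for each of the two basic cycles: multiplication by $x+x^{-1}$, and the Macdonald operator. The Dehn twist along either cycle replaces the other generator by a $q$-commutator of the two. Arthamonov and Shakirov \cite{AS} found an algebra $\cA$ with six generators on which the mapping class group of the closed genus two surface acts by the same rule. This algebra has since been identified at $t=q$ with the skein algebra \cite{CS}, embedded in a quantum cluster algebra \cite{X7}, and presented by generators and relations \cite{Art,Sar}.

We know of two proofs that the action exists. The original one \cite[Theorem 21]{AS} defines genus two Macdonald polynomials by Pieri rules, and shows that these rules are compatible and produce a basis of eigenfunctions. The twists along the $A$-cycles are defined in this basis. The relations between the six operators, and several identities needed for the polynomials, are left to direct computation. The second proof \cite{Art} presents $\cA$ by 15 generators and 106 relations, and checks that a twist preserves the ideal of relations.

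The proof given here has three steps.
\begin{enumerate}
\item Three identities quadratic in the difference operators are needed. In each of them the double shifts of one variable $x$ cancel. It then suffices to test the identity on functions independent of $x$, where it takes a few lines (Proposition \ref{rel}).
\item One of these identities, together with the single eigenfunction $1$, forces each difference operator to be diagonalizable. It also shows that conjugation by a Gaussian on the spectrum is the required twist (Lemma \ref{atwist}). No other eigenfunction has to be found.
\item A product of five twists permutes the generators cyclically. This and the commutation of disjoint twists imply all relations of the mapping class group (Theorem \ref{main}).
\end{enumerate}
The only facts we import are the linear independence of characters and the Birman--Hilden description of the mapping class group \cite{BH}.

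Several ingredients come from earlier work, and we reprove them in the form we need. The twists along the $B$-cycles, the Gaussian, and the cyclic permutation are from \cite{AS}. The cyclic labelling and the form of the relations follow \cite{Art}. The operators of Section 2 are those of the $A_1$ quantum $Q$-system \cite{DFK}, and the expansion (\ref{Aexp}) is taken from \cite[\S2]{X7}. Sarafannikov \cite[\S4.1]{Sar} proves Lemma \ref{faithful}(a), and establishes a different identity in $\cA$ by comparing extreme shifts and values on $1$; this is the closest precedent for step 1. Step 2 adapts an argument familiar from the weight theory of $U'_q(\mathfrak{so}_n)$ \cite{Wen} and from Terwilliger's work on the $q$-Onsager algebra \cite[\S8]{Ter}, where the modules are finite-dimensional and the generators are assumed diagonalizable.

\section{Difference operators}

We work over $\kk=\mathbb C(q^{1/4},t^{1/4})$ and abbreviate
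\[
s=q^{1/4},\qquad p=q^{1/2},\qquad \tau=t^{1/2},\qquad \kappa=p-p^{-1},\qquad \chi(u)=u+u^{-1}.
\]
The variables $x_{12},x_{13},x_{23}$ of \cite{AS} will be called $x,y,z$. Let $\delta_x$ be the shift $x\mapsto px$, let $B_x$ be multiplication by $\chi(x)$, and similarly for $y$ and $z$. Put
\[
\cF=\kk(x,y,z)\big[\delta_x^{\pm1},\delta_y^{\pm1},\delta_z^{\pm1}\big],\qquad \cH=\kk\big[\chi(x),\chi(y),\chi(z)\big].
\]
Thus $\cF$ is the algebra of difference operators, and $\cH$ consists of the Laurent polynomials invariant under the inversion of each variable.

\begin{definition}
The $q$-commutator of two operators is $[X,Y]_q=\kappa^{-1}(sXY-s^{-1}YX)$. If $XZ=ZX$, then
\begin{equation}
\big[[X,Y]_q,Z\big]_q=\big[X,[Y,Z]_q\big]_q=\kappa^{-2}\big(pXYZ-YXZ-XZY+p^{-1}ZYX\big),
\label{triple}
\end{equation}
and we denote this operator by $[X,Y,Z]_q$.
\end{definition}

\begin{lemma}\label{faithful}
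Let $U\in\cF$.
\begin{itemize}
\item[(a)] If $U$ annihilates $\cH$, then $U=0$.
\item[(b)] If $U$ is invertible in $\cF$ and both $U$ and $U^{-1}$ preserve $\cH$, then $U\in\kk$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The shifts $\delta^{\mathbf n}=\delta_x^{n_1}\delta_y^{n_2}\delta_z^{n_3}$ restrict to pairwise distinct ring homomorphisms $\cH\to\kk(x,y,z)$. By the linear independence of characters, they are linearly independent over $\kk(x,y,z)$.

(b) Order the shifts lexicographically. In $UU^{-1}=1$ neither the product of the highest terms nor that of the lowest terms can cancel, so $U$ has a single term $f\delta^{\mathbf n}$. Here $f=U1\in\cH$. Hence $\chi(p^{n_1}x)=f^{-1}U\chi(x)$ is invariant under $x\mapsto x^{-1}$, which gives $n_1=0$. Likewise $n_2=n_3=0$. So $f$ is a unit of the polynomial ring $\cH$.
\end{proof}

\begin{definition}
For $a=\pm1$ and $n\in\mathbb Z$ let
\[
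\partial^x_a=\frac{1}{x^a-x^{-a}}\,\delta_x^{\,a},\qquad D^x_n=\sum_{a=\pm1}x^{an}\,\partial^x_a,
\]
and define $\partial_a^y,D_n^y,\partial_a^z,D_n^z$ in the same way.
\end{definition}

\begin{lemma}\label{onevar}
The operators $D_n=D_n^x$ preserve $\cH$. With $B=B_x$, they satisfy
\begin{subequations}
\begin{gather}
BD_n=D_{n+1}+D_{n-1},\qquad D_nB=pD_{n+1}+p^{-1}D_{n-1},\label{BD}\\
[D_n,B]_q=sD_{n+1},\qquad [B,D_n]_q=s^{-1}D_{n-1},\label{shift}\\
D_0f=0,\qquad D_{\pm1}f=\pm f,\qquad D_{\pm2}f=\pm Bf\qquad\text{if $f$ is independent of $x$},\label{const}\\
D_0D_1=pD_1D_0,\qquad D_{-1}D_0=pD_0D_{-1},\qquad p^{-1}D_{-1}D_1-pD_1D_{-1}=\kappa.\label{Qsys}
\end{gather}
\end{subequations}
\end{lemma}
\begin{proof}
For $f\in\cH$ we have $D_nf=\big(g(x)-g(x^{-1})\big)/(x-x^{-1})$ with $g=x^n\delta_xf$. This shows that $D_nf\in\cH$, and also gives (\ref{const}). The rule $\partial_a^x\,x^{an}=p^nx^{an}\partial_a^x$ gives (\ref{BD}), and (\ref{shift}) follows from (\ref{BD}).

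By the same rule, the term of $p^{-n}D_mD_n$ containing $\delta_x^{2a}$ is $x^{a(m+n)}(\partial_a^x)^2$, which is symmetric in $m$ and $n$. So $p^{-n}D_mD_n-p^{-m}D_nD_m$ contains no shifts, and is multiplication by its value on $1$. For $m,n\in\{-1,0,1\}$ this value is $mn(p^{-n}-p^{-m})$ by (\ref{const}). The cases $(m,n)=(0,1),(-1,0),(-1,1)$ are (\ref{Qsys}).
\end{proof}

\section{Algebra of knot operators}

\begin{definition}[\cite{AS}]
Let
\[
A_1=\sum_{a,b=\pm1}ab\,\frac{(1-\tau x^ay^bz)(1-\tau x^ay^bz^{-1})}{\tau x^ay^b(x-x^{-1})(y-y^{-1})}\,\delta_x^{\,a}\delta_y^{\,b}.
\]
Let $A_2$ be obtained from $A_1$ by exchanging $y$ and $z$, and $A_3$ by exchanging $x$ and $z$. The algebra of knot operators $\cA\subset\cF$ is the $\kk$-algebra generated by
\[
(O_1,O_2,O_3,O_4,O_5,O_6)=(A_1,B_x,A_2,B_z,A_3,B_y).
\]
The indices of the $O_i$ are taken modulo $6$. We call $i$ and $j$ neighbours if $j=i\pm1$.
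\end{definition}

The elementary identity
\begin{equation}
\chi(u)-\chi(w)=u^{-1}(1-uw)(1-u/w)
\label{factor}
\end{equation}
allows us to rewrite $A_1$ as
\begin{align}
A_1&=\sum_{a,b=\pm1}\big(\chi(\tau x^ay^b)-\chi(z)\big)\,\partial^x_a\partial^y_b\label{Achi}\\
&=\tau D^x_1D^y_1+\tau^{-1}D^x_{-1}D^y_{-1}-B_zD^x_0D^y_0.\label{Aexp}
\end{align}
In particular $\cA$ preserves $\cH$. By Lemma \ref{faithful}(a), $\cA$ is isomorphic to its image in $\mathrm{End}(\cH)$, which is the algebra $\cA_H$ of \cite{AS}. We identify the two. Permutations of $x,y,z$ permute the $A$'s and the $B$'s and preserve the relation of being neighbours.

\begin{proposition}\label{rel}
The following relations hold in $\cA$:
\begin{subequations}\label{relations}
\begin{align}
O_iO_j&=O_jO_i&&\text{if $i,j$ are not neighbours},\label{C}\\
[O_i,O_j,O_i]_q&=O_j&&\text{if $i,j$ are neighbours},\label{S}\\
[O_i,O_{i+e},O_{i+2e}]_q&=[O_{i+3e},O_{i+4e},O_{i+5e}]_q&&\text{for all $i$ and $e=\pm1$}.\label{H}
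\end{align}
\end{subequations}
\end{proposition}
\begin{proof}
Write $B=B_x$ and $D_n=D_n^x$. Clearly $B$ commutes with $B_y,B_z,A_3$, and $[B,A_1,B]_q=A_1$ by (\ref{Aexp}) and (\ref{shift}). Up to permutations of the variables, three identities remain:
\begin{equation}
A_1A_2=A_2A_1,\qquad [A_1,B,A_1]_q=B,\qquad [A_1,B,A_2]_q=[B_z,A_3,B_y]_q.
\label{three}
\end{equation}
We treat them together. Let $A'$ be either $A_1$ or $A_2$, and put $T=\big[[A_1,B]_q,A'\big]_q$.

\medskip
\emph{Step 1: the shifts of $x$ cancel.} Split $A_1=U_1+U_{-1}$ and $A'=U'_1+U'_{-1}$, where $U_a$ and $U'_a$ collect the terms containing $\delta_x^{\,a}$. We claim that
\begin{equation}
U_aU'_a=U'_aU_a.
\label{top}
\end{equation}
For $A'=A_1$ this is trivial. For $A'=A_2$ put $u=\tau x^a$, $v=y^b$, $w=z^c$. By (\ref{Achi}) and (\ref{factor}), the coefficient of $(\partial^x_a)^2\partial^y_b\partial^z_c$ in $U_aU'_a$ is
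\[
\big(\chi(uv)-\chi(w)\big)\big(\chi(puw)-\chi(pv)\big)=\frac{(1-uvw)(1-p^2uvw)(1-uv/w)(1-uw/v)}{p\,u^2vw}.
\]
The coefficient in $U'_aU_a$ is obtained by exchanging $v$ and $w$, which leaves the right side unchanged. This proves (\ref{top}).

By (\ref{top}), $A_1A'-A'A_1$ does not contain $\delta_x$. Neither does $T$. Indeed, $[A_1,B]_q=s\sum_ax^aU_a$ by (\ref{shift}), so the part of $\kappa T$ containing $\delta_x^{2a}$ is
\[
p\,x^aU_aU'_a-U'_a\,x^aU_a=p\,x^a(U_aU'_a-U'_aU_a)=0.
\]
Thus, for each identity in (\ref{three}), the difference of the two sides commutes with $B$. Since $\cH=\sum_nB^n\cH_0$ with $\cH_0=\kk[\chi(y),\chi(z)]$, it is enough to check the identities on $\cH_0$.

\medskip
\emph{Step 2: restriction to $\cH_0$.} By (\ref{Aexp}),
\[
A_1=D_1P+D_{-1}Q-D_0R,\qquad\text{where}\quad P=\tau D^y_1,\quad Q=\tau^{-1}D^y_{-1},\quad R=B_zD^y_0.
\]
Write $A'=D_1P'+D_{-1}Q'-D_0R'$ in the same way. The six coefficients preserve $\cH_0$ and do not involve $x$. For $f\in\cH_0$, formulas (\ref{BD})--(\ref{const}) give
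\[
A'f=(P'-Q')f,\qquad A'Bf=(pBP'-p^{-1}BQ'-\kappa R')f,\qquad [A_1,B]_qf=s(BP-R)f.
\]
The first formula shows that on $\cH_0$ the operator $A_1$ acts in $y$ alone and $A_2$ acts in $z$ alone. So they commute, which is the first identity of (\ref{three}). The three formulas together give
\[
\kappa Tf=p(BP-R)(P'-Q')f-(pBP'-p^{-1}BQ'-\kappa R')Pf+(P'-Q')Rf.
\]
For both choices of $A'$ we have $PP'=P'P$, so on $\cH_0$
\begin{equation}
\kappa T=B\big(p^{-1}Q'P-pPQ'\big)+\kappa R'P+\big((P'-Q')R-pR(P'-Q')\big).
\label{T}
\end{equation}

\emph{Step 3: the two cases.} Let $A'=A_1$. In the variable $y$, relations (\ref{Qsys}) say that $RP=pPR$, $QR=pRQ$ and $p^{-1}QP-pPQ=\kappa$. Then (\ref{T}) becomes
\[
\kappa T=\kappa B+(PR-p^{-1}RP)-(QR-pRQ)=\kappa B,
\]
which is the second identity of (\ref{three}).

Let $A'=A_2$, so that $P'=\tau D^z_1$, $Q'=\tau^{-1}D^z_{-1}$, $R'=B_yD^z_0$. By (\ref{BD}) and (\ref{shift}), the three summands of (\ref{T}) are
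\[
-\kappa BD^y_1D^z_{-1},\qquad \kappa\tau(D^y_2+D^y_0)D^z_0,\qquad -\kappa D^y_0(\tau D^z_0-\tau^{-1}D^z_{-2}).
\]
Hence $T=\tau D^y_2D^z_0+\tau^{-1}D^y_0D^z_{-2}-BD^y_1D^z_{-1}$. This is
\[
A_3=\tau D^y_1D^z_1+\tau^{-1}D^y_{-1}D^z_{-1}-BD^y_0D^z_0
\]
with every $y$-index raised by one and every $z$-index lowered by one. By (\ref{shift}) it equals $[B_z,A_3,B_y]_q$, which is the third identity of (\ref{three}).
\end{proof}

\section{Mapping class group action}

\begin{definition}
The twist along $O_i$ is the automorphism $d_i$ of the $\kk$-algebra $\cA$ such that
\begin{equation}
d_i(O_j)=\begin{cases}[O_j,O_i]_q&\text{if $i,j$ are neighbours},\\ O_j&\text{otherwise}.\end{cases}
\label{twist}
\end{equation}
\end{definition}

The next two lemmas show that the twists exist. By (\ref{S}), any homomorphism obeying (\ref{twist}) sends $[O_i,O_{i\pm1}]_q$ to $O_{i\pm1}$, so it maps $\cA$ onto itself. It is therefore enough to find an automorphism of a larger algebra which obeys (\ref{twist}). Its restriction to $\cA$ is then $d_i$, and
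\begin{equation}
d_i^{-1}(O_{i\pm1})=[O_i,O_{i\pm1}]_q.
\label{inverse}
\end{equation}

\begin{lemma}\label{btwist}
The twists along $B_x,B_y,B_z$ exist and have infinite order.
\end{lemma}
\begin{proof}
By symmetry we consider only $B_x$. There is an automorphism of $\cF$ which fixes all rational functions, fixes $\delta_y$ and $\delta_z$, and sends $\delta_x$ to $sx\delta_x$. It sends $\delta_x^{-1}$ to $sx^{-1}\delta_x^{-1}$, and hence $D^x_n$ to $sD^x_{n+1}=[D^x_n,B_x]_q$. By (\ref{Aexp}) it obeys (\ref{twist}). Its $n$-th power multiplies the terms of $A_1$ containing $\delta_x$ by $(sx)^n$, so its restriction to $\cA$ has infinite order.
\end{proof}

\begin{lemma}\label{atwist}
The twists along $A_1,A_2,A_3$ exist.
\end{lemma}
\begin{proof}
By symmetry we consider only $A=A_1$. The scalars $\lambda_n=\chi(\tau p^n)$, $n\in\mathbb Z$, are pairwise distinct and satisfy
\[
\lambda_{n+1}+\lambda_{n-1}=\chi(p)\lambda_n,\qquad \lambda_{n+1}\lambda_{n-1}=\lambda_n^2+\kappa^2.
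\]
Let $V_n\subset\cH$ be the kernel of $A-\lambda_n$. By (\ref{C}), the operators $A_1,A_2,A_3,B_z$ preserve every $V_n$. Let $B$ be one of the two remaining generators $B_x,B_y$. By (\ref{triple}), relation (\ref{S}) reads
\[
A^2B-\chi(p)ABA+BA^2+\kappa^2B=0.
\]
Applied to $v\in V_n$, it becomes $(A-\lambda_{n+1})(A-\lambda_{n-1})Bv=0$. Therefore
\[
Bv=v_1+v_{-1}\qquad\text{with}\quad v_e\in V_{n+e}.
\]
So $\bigoplus_nV_n$ is stable under $B_x,B_y,B_z$. It contains $1$, because $A1=\lambda_0$ by (\ref{Aexp}) and (\ref{const}). Consequently $\cH=\bigoplus_nV_n$.

Let $G$ be the invertible operator on $\cH$ acting on $V_n$ by the scalar $s^{n^2}\tau^n$. It commutes with $A_1,A_2,A_3,B_z$. For $v\in V_n$ as above,
\[
G^{-1}BGv=\sum_{e=\pm1}s^{-1}(\tau p^n)^{-e}\,v_e,\qquad
[B,A]_qv=\sum_{e=\pm1}\frac{s\lambda_n-s^{-1}\lambda_{n+e}}{\kappa}\,v_e.
\]
These agree: for $u=(\tau p^n)^e$ we have $s\lambda_n-s^{-1}\lambda_{n+e}=s\chi(u)-s^{-1}\chi(pu)=s^{-1}\kappa u^{-1}$. Thus the automorphism $X\mapsto G^{-1}XG$ of $\mathrm{End}(\cH)$ obeys (\ref{twist}).
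\end{proof}

\begin{proposition}\label{rotation}
The automorphisms $I=d_1d_2d_3d_4d_5$ and $\widetilde I=d_5d_4d_3d_2d_1$ satisfy
\[
I(O_i)=O_{i+1},\qquad \widetilde I(O_i)=O_{i-1}\qquad\text{for all $i$}.
\]
\end{proposition}
\begin{proof}
Let $1\le i\le4$. The twists $d_{i+2},\dots,d_5$ fix $O_i$. Next, $d_id_{i+1}(O_i)=d_i\big([O_i,O_{i+1}]_q\big)=O_{i+1}$ by (\ref{inverse}). Finally, $d_1,\dots,d_{i-1}$ fix $O_{i+1}$. So $I(O_i)=O_{i+1}$. For the last two generators, (\ref{twist}), (\ref{H}) and (\ref{inverse}) give
\begin{align*}
d_3d_4(O_5)&=[O_5,O_4,O_3]_q=[O_2,O_1,O_6]_q=d_2^{-1}d_1^{-1}(O_6),\\
d_4d_5(O_6)&=[O_6,O_5,O_4]_q=[O_3,O_2,O_1]_q=d_3^{-1}d_2^{-1}(O_1).
\end{align*}
As $d_5$ fixes $O_5$ and $d_1$ fixes $O_1$, we get $I(O_5)=O_6$ and $I(O_6)=O_1$. The relabelling $i\mapsto-i$ preserves (\ref{relations}) and (\ref{twist}) and turns $I$ into $\widetilde I$, so the same argument proves the second formula.
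\end{proof}

We now recall the mapping class group $\mathcal{MCG}(\Sigma_2)$ of the closed genus two surface. View $\Sigma_2$ as the double cover of a sphere branched at the vertices of a regular hexagon. The preimages of the six sides are simple closed curves. In cyclic order they are the cycles $A_1,B_{12},A_2,B_{23},A_3,B_{13}$ of \cite{AS}, and we denote the Dehn twists along them by $\zeta_1,\dots,\zeta_6$. Birman and Hilden \cite{BH} proved that $\mathcal{MCG}(\Sigma_2)$ is generated by $\zeta_1,\dots,\zeta_5$ with the defining relations
\begin{subequations}
\begin{gather}
\zeta_i\zeta_j=\zeta_j\zeta_i\quad(|i-j|\ge2),\label{M1}\\
\zeta_i\zeta_{i+1}\zeta_i=\zeta_{i+1}\zeta_i\zeta_{i+1}\quad(1\le i\le4),\label{M2}\\
\gamma^6=1,\qquad h^2=1,\qquad h\zeta_i=\zeta_ih,\label{M3}
\end{gather}
\end{subequations}
where $\gamma=\zeta_1\zeta_2\zeta_3\zeta_4\zeta_5$, and $h=\gamma\,\zeta_5\zeta_4\zeta_3\zeta_2\zeta_1$ is the hyperelliptic involution. The element $\gamma$ covers the rotation of the hexagon by one step, so $\zeta_6=\gamma\zeta_5\gamma^{-1}$.

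\begin{theorem}\label{main}
The assignment $\zeta_i\mapsto d_i$, $1\le i\le6$, defines an action of $\mathcal{MCG}(\Sigma_2)$ on $\cA=\cA_H$ by algebra automorphisms. Every mapping class which acts nontrivially acts by an outer automorphism. In particular, each $d_i$ is an outer automorphism of infinite order.
\end{theorem}
\begin{proof}
Suppose that $i$ and $j$ are not neighbours. We compare $d_id_j$ and $d_jd_i$ on a generator $O_m$. If $m$ is not a neighbour of $i$, then $d_i$ fixes $O_m$ and $O_j$, so both products send $O_m$ to $d_j(O_m)$. The same argument applies with $i$ and $j$ exchanged. If $m$ is a neighbour of both, then $d_id_j(O_m)=\big[[O_m,O_i]_q,O_j\big]_q$, which is symmetric in $i$ and $j$ because $O_i$ and $O_j$ commute. This proves (\ref{M1}) for the $d_i$.

By Proposition \ref{rotation} and (\ref{twist}),
\begin{equation}
Id_iI^{-1}=d_{i+1}\qquad\text{for all $i$}.
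\label{conj}
\end{equation}
The braid relations follow by a classical argument \cite{Artin}. In the equality $Id_1=d_2I$, move the last factor $d_1$ of the left side past $d_5,d_4,d_3$, and cancel $d_3d_4d_5$. What remains is $d_1d_2d_1=d_2d_1d_2$. Conjugating by powers of $I$ gives the rest of (\ref{M2}).

Proposition \ref{rotation} also gives $I^6=1$ and $I\widetilde I=1$, which imply (\ref{M3}). So $\zeta_i\mapsto d_i$, $1\le i\le5$, defines an action, and $\zeta_6$ acts by $Id_5I^{-1}=d_6$.

By Lemma \ref{faithful}(b), the units of $\cA$ are scalars, so the identity is its only inner automorphism. Finally, all $d_i$ are conjugate by (\ref{conj}), so they have infinite order by Lemma \ref{btwist}.
\end{proof}

\begin{remark}
The automorphisms $d_1,\dots,d_6$ are the automorphisms $a_1,b_{12},a_2,b_{23},a_3,b_{13}$ of \cite{AS}, since (\ref{twist}) is the action on generators found in \cite[Lemmas 16 and 19]{AS}. As in that paper, $h$ acts trivially. The relation $(a_1b_{12}a_2)^4=a_3^2$, verified there by a separate calculation, holds in $\mathcal{MCG}(\Sigma_2)$ and so follows from Theorem \ref{main}.
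\end{remark}

\section{Conclusion}

The explicit coefficients of the operators $A_k$ enter the proof in two places: in the relations (\ref{relations}) and in the eigenvalue of the function $1$. The genus two Macdonald polynomials do not enter at all. By \cite[Propositions 8 and 13]{AS}, the space $V_n$ of Lemma \ref{atwist} is spanned by the polynomials $\Psi_{j_1,j_2,j_3}$ with $j_1=n$, but we needed only that the $V_n$ add up to $\cH$. In particular, we have not reproved the Pieri rules, which are of independent interest.

This may be useful for the problem, raised in \cite{AS}, of constructing such algebras in higher genus. Lemma \ref{atwist} applies to an operator $A$ whenever two conditions hold: every generator either commutes with $A$ or satisfies the cubic relation $[A,B,A]_q=B$, and the representation is generated by an eigenvector of $A$ with eigenvalue $\lambda_0$. A candidate algebra with these properties has a twist along $A$ before anything else is known about its eigenfunctions. Finding such a candidate for genus greater than two is a separate question, which we do not address.

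\end{document}
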